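\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon_\lambda}
\newcommand{\defeg}{\overset{\hbox{\tiny{def}}}{=}}

\title{\textbf{A short proof of the rate of growth\\ of a transient cookie random walk}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-dimensional cookie random walk is transient with zero speed when a parameter $\alpha$ lies in $(0,1]$. Basdevant and Singh proved that $X_n/n^{(\alpha+1)/2}$ then has a Mittag-Leffler limit if $\alpha<1$, and that $X_n(\log n)/n$ tends in probability to a positive constant if $\alpha=1$. We give a short, self-contained proof which treats both cases at once. It needs no tail estimate and no diffusion approximation, and it rests on one Taylor expansion and a linear bound on the mean return time of the associated branching process.
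\end{abstract}

\noindent{\small{\bf A.M.S. Classification.} 60K35, 60J80, 60F05}

\section{Introduction}

Fix an integer $M\geq1$ and a vector $\bar p=(p_1,\ldots,p_M)\in[\frac12,1)^M$, and set $p_i=\frac12$ for $i>M$. The $(M,\bar p)$-cookie random walk is the nearest neighbour process $X$ on $\Z$ with $X_0=0$ and
\[
\P\{X_{n+1}=X_n+1\mid X_0,\ldots,X_n\}=p_i,\qquad\hbox{where } i=\sharp\{k\leq n,\ X_k=X_n\}.
\]
The model is due to Zerner \cite{Z05} and extends the excited random walk of Benjamini and Wilson \cite{BW}. Its behaviour is governed by the parameter
\[
\alpha\defeg\sum_{i=1}^M(2p_i-1)-1 .
\]
\begin{itemize}
\item The walk tends to $+\infty$ if $\alpha>0$ and is recurrent otherwise \cite{Z05}.
\item Its limiting speed is positive exactly when $\alpha>1$ \cite{BSa}.
\end{itemize}
The growth of the walk in the intermediate range was determined by Basdevant and Singh \cite{BSb}. As in their paper, a Mittag-Leffler law of index $\nu\in(0,1)$ is the law of $\mathcal S^{-\nu}$, where $\mathcal S$ is a positive stable variable: $\E[e^{-\lambda\mathcal S}]=e^{-\kappa\lambda^\nu}$ for some $\kappa>0$.

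\begin{theo}[Basdevant and Singh]\label{main}
Assume that $0<\alpha\leq1$ and set $\nu\defeg\frac{\alpha+1}{2}$.
\begin{enumerate}
\item If $\alpha<1$, then $X_n/n^\nu$ converges in law to a Mittag-Leffler distribution of index $\nu$.
\item If $\alpha=1$, then $X_n(\log n)/n$ converges in probability to a positive constant.
\end{enumerate}
The same limits hold for $\sup_{k\leq n}X_k$ and for $\inf_{k\geq n}X_k$.
\end{theo}

We know of two proofs. Both follow the scheme of Kesten, Kozlov and Spitzer \cite{KKS}, which reduces the problem to the total progeny of a branching process $Z$ over an excursion from $0$.

The original proof \cite{BSb} uses the tail of the invariant law of $Z$ and the tail of its return time to $0$, both obtained from generating functions. It then builds a martingale from a Bessel function and splits the compensator into five terms. Each term is estimated with a rate of convergence, in order to show by contradiction that the leading constant is not zero.

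The second proof is due to Kosygina and Mountford \cite{KM} and was developed further in \cite{KP}. It combines a diffusion approximation of $Z$ with overshoot bounds, a multiscale analysis of exit probabilities, and tail estimates for the return time. It also covers more general environments and larger values of $\alpha$, which we do not consider.

We keep the process $Z$ and the Bessel martingale of \cite{BSb}. Two observations replace the rest of that argument.
\begin{itemize}
\item If the Taylor expansion is carried to order four, the one-step error of the martingale, suitably normalized, is bounded \emph{uniformly in the state of $Z$}. A finite mean return time is then enough to pass to the limit.
\item If $Z$ starts from a large state $x$, the main term is $x^{1+\alpha}$, while the accumulated error is at most a constant times the mean return time, which is $\O(x)$. So the limit is positive for large $x$, and hence for $x=0$.
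\end{itemize}
The limit has the form of a harmonic function of the limiting diffusion plus a sum of errors along the path. Such functions are familiar from the work of Denisov and Wachtel \cite{DW} and of Denisov, Korshunov and Wachtel \cite{DKW}. No result from any of the papers above is used in the proof.

Section \ref{secZ} introduces $Z$ and relates it to the walk. Section \ref{secprog} finds the Laplace transform of the total progeny near $0$, using estimates proved in Section \ref{sectech}. The theorem is deduced in Section \ref{secproof}.

\section{The process $Z$}\label{secZ}

From now on $0<\alpha\leq1$, which forces $M\geq2$. We write $\N=\{0,1,\ldots\}$. The letter $C$ and the constants implied by $\O(\cdot)$ depend only on $(M,\bar p)$, and $C$ may change from line to line.

Let $(B_{z,i},\ z\in\Z,\ i\geq1)$ be independent Bernoulli variables with $\P\{B_{z,i}=1\}=p_i$. We construct $X$ by letting it step to the right on its $i$-th visit to $z$ if and only if $B_{z,i}=1$. For $x\in\N$, let
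\[
A_z(x)\defeg\hbox{the number of zeros before the $(x+1)$-th one in $(B_{z,i})_{i\geq1}$.}
\]
Let $Z$ be the Markov chain on $\N$ with transition probabilities
\[
\P_x\{Z_1=y\}\defeg\P\{A_0(x)=y\}.
\]
They are all positive, because $0<p_i<1$. The index $x$ denotes the starting point and is omitted when $x=0$. We set
\[
\sigma\defeg\inf\{n\geq1,\ Z_n=0\},\qquad S_n\defeg\sum_{k=0}^{n-1}Z_k .
\]

\begin{lemm}\label{moments}
Under every $\P_x$, the increment $\Delta\defeg Z_1-x$ has moments of all orders. For $x\geq M$,
\[
\E_x[\Delta]=-\alpha,\quad \E_x[\Delta^2]=2x+\O(1),\quad \E_x[\Delta^3]=\O(x),\quad \E_x[\Delta^4]=\O(x^2).
\]
\end{lemm}

\begin{proof}
Let $x\geq M$ and $R=B_{0,1}+\cdots+B_{0,M}$. Given $R$, the variable $A_0(x)$ is $M-R$ plus a sum of $x+1-R$ independent geometric variables with mean $1$ and variance $2$. Thus $\Delta$ has the law of $(M+1-2R)+U$. The first term is bounded and has mean $-\alpha$. Given $R$, the term $U$ is a sum of $x+\O(1)$ i.i.d.\ centred variables with variance $2$ and all moments finite. Its first four conditional moments are therefore $0$, $2x+\O(1)$, $\O(x)$ and $\O(x^2)$, and the estimates follow by expanding the powers. For $x<M$, the moments are finite because $A_0(x)\leq A_0(M)$.
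\end{proof}

The next bound, an instance of Foster's criterion \cite{F}, is all we need to know about $\sigma$.

\begin{lemm}\label{foster}
For all $x\in\N$, we have $\E_x[\sigma]\leq C(1+x)$.
\end{lemm}

\begin{proof}
Let $V(0)=0$ and $V(x)=x+\gamma$ for $x\geq1$, where $\gamma>0$. For $x\geq1$,
\[
\E_x[V(Z_1)]-V(x)=\E_x[\Delta]-\gamma\,\P_x\{Z_1=0\}.
\]
This is at most $-\alpha$ for $x\geq M$, and also for the finitely many other $x\geq 1$ if $\gamma$ is large enough. Then $V(Z_{n\wedge\sigma})+\alpha(n\wedge\sigma)$ is a nonnegative supermartingale under $\P_x$, so $\alpha\E_x[\sigma]\leq x+\gamma$. For $x=0$, condition on $Z_1$.
\end{proof}

Let $T_n\defeg\inf\{k\geq0,\ X_k=n\}$. Since $p_i\geq\frac12$, the walk can be coupled so as to stay above a simple symmetric random walk, so $T_n<\infty$ a.s.\ for $n\geq0$. The link between $T_n$ and $Z$ is classical \cite{KKS,BSa}, and the use of the zeros of $Z$ to control backtracking is also known (see for instance \cite{P}). We prove both in the form we need.

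\begin{prop}\label{link}
Let $n\geq1$.
\begin{enumerate}
\item[\textup{(a)}] The chain $Z$ started from $0$ can be coupled with $X$ so that
\[
2S_n\leq T_n-n\leq 2S_\tau\qquad\hbox{for every $\tau\geq n$ with $Z_\tau=0$.}
\]
\item[\textup{(b)}] For every integer $d\geq1$, we have $\P\{\inf_{k\geq T_n}X_k\leq n-d\}\leq\E[(\sigma-d)^+]$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $Z_0=0$ and $Z_{j+1}=A_{n-j-1}(Z_j)$. This is a copy of the chain, since the functions $A_z$ are i.i.d. For $z\leq n$, let $D_z$ be the number of jumps from $z$ to $z-1$ before time $T_n$. Then $D_n=0$ and $T_n=n+2\sum_{z\leq n}D_z$.

Let $z<n$. Before time $T_n$, the walk jumps from $z$ to $z+1$ exactly $D_{z+1}+1$ times if $z\geq0$, and $D_{z+1}$ times if $z<0$. Its last jump from $z$, if there is one, is to the right. Hence $D_z\leq A_z(D_{z+1})$, with equality if $z\geq0$. As $A_z$ is nondecreasing, induction gives
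\begin{equation}\label{DZ}
D_{n-j}\leq Z_j\quad\hbox{for all $j\geq0$, with equality for $j\leq n$.}
\end{equation}
If $\tau\geq n$ and $Z_\tau=0$, then $D_{n-\tau}=0$. Since $n-\tau\leq0$, the walk does not go below $n-\tau$ before time $T_n$, so $D_{n-j}=0$ for all $j\geq\tau$. This proves (a).

For (b), let $q\geq1$ and use the coupling at level $n+q$. If the walk visits $n-d$ between times $T_n$ and $T_{n+q}$, it jumps to the left from each site of $(n-d,n]$. By \eqref{DZ}, the chain $Z$ then has no zero in $[q,q+d)$. Decomposing according to its last zero before time $q$, we see that this has probability
\[
\sum_{i=1}^{q}\P\{Z_{q-i}=0\}\,\P\{\sigma\geq d+i\}\leq\E[(\sigma-d)^+].
\]
Now let $q\to\infty$.
\end{proof}

\section{Total progeny over an excursion}\label{secprog}

The theorem will follow from the next result.

\begin{prop}\label{progeny}
There is a constant $c>0$ such that
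\[
1-\E[e^{-\lambda S_\sigma}]\underset{\lambda\to0^+}{\sim}
\begin{cases}
c\,\lambda^\nu&\hbox{if $\alpha<1$,}\\
c\,\lambda\log(1/\lambda)&\hbox{if $\alpha=1$.}
\end{cases}
\]
\end{prop}

Lemma \ref{moments} suggests comparing $Z$ with the diffusion whose generator is $xf''-\alpha f'$. The analogue of $\E_x[e^{-\lambda S_\sigma}]$ for this diffusion is the bounded solution of $xf''-\alpha f'=\lambda xf$ with $f(0)=1$. Accordingly, let $G$ be a Gamma variable with density $u^{\nu-1}e^{-u}/\Gamma(\nu)$, and define, for $\lambda>0$ and $x\geq0$,
\[
\phi_\lambda(x)\defeg\E\big[e^{-\lambda x^2/(4G)}\big],\qquad \eps\defeg1-\phi_\lambda(1).
\]
Up to a constant factor, $\phi_\lambda$ is the function $(\sqrt\lambda x)^\nu K_\nu(\sqrt\lambda x)$ of \cite{BSb}, but we shall need no property of Bessel functions. The error made by $\phi_\lambda$ in one step of the chain is
\[
r_\lambda(x)\defeg\phi_\lambda(x)-e^{-\lambda x}\,\E_x[\phi_\lambda(Z_1)],\qquad x\in\N.
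\]
The following estimates are proved in Section \ref{sectech}.

\begin{lemm}\label{estimates}
As $\lambda\to0^+$, the following hold.
\begin{enumerate}
\item[\textup{(a)}] For some $c_0>0$, we have $\eps\sim c_0\lambda^\nu$ if $\alpha<1$, and $\eps\sim c_0\lambda\log(1/\lambda)$ if $\alpha=1$.
\item[\textup{(b)}] For each $x\in\N$,
\[
\frac{1-\phi_\lambda(x)}{\eps}\to x^{1+\alpha}\qquad\hbox{and}\qquad
\frac{r_\lambda(x)}{\eps}\to\rho(x)\defeg\E_x[Z_1^{1+\alpha}]-x^{1+\alpha}.
\]
\item[\textup{(c)}] $\sup_{x\in\N}|r_\lambda(x)|=\O(\eps)$. In particular, $\rho$ is bounded.
\end{enumerate}
\end{lemm}

\begin{proof}[Proof of Proposition \ref{progeny}]
By the Markov property and the definition of $r_\lambda$, the process
\[
e^{-\lambda S_n}\phi_\lambda(Z_n)+\sum_{k=0}^{n-1}e^{-\lambda S_k}r_\lambda(Z_k)
\]
is a martingale under $\P_x$. Its increments are bounded and $\E_x[\sigma]<\infty$, so we may stop it at time $\sigma$. Since $\phi_\lambda(0)=1$, this gives
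\[
1-\E_x[e^{-\lambda S_\sigma}]=1-\phi_\lambda(x)+\E_x\Big[\sum_{k=0}^{\sigma-1}e^{-\lambda S_k}r_\lambda(Z_k)\Big].
\]
After division by $\eps$, the sum is bounded in absolute value by $C\sigma$ for small $\lambda$, by Lemma \ref{estimates}(c). Lemma \ref{estimates}(b) and dominated convergence therefore yield, for each $x\in\N$,
\[
\frac{1-\E_x[e^{-\lambda S_\sigma}]}{\eps}\underset{\lambda\to0^+}{\longrightarrow}
h(x)\defeg x^{1+\alpha}+\E_x\Big[\sum_{k=0}^{\sigma-1}\rho(Z_k)\Big].
\]
As $\rho$ is bounded, Lemma \ref{foster} shows that $h(x)\geq x^{1+\alpha}-C(1+x)$. Hence $h(x)>0$ for some $x\geq1$. For this $x$, the Markov property at time $1$ gives
\[
1-\E[e^{-\lambda S_\sigma}]\geq\P\{Z_1=x\}\big(1-\E_x[e^{-\lambda S_\sigma}]\big),
\]
so that $h(0)\geq\P\{Z_1=x\}h(x)>0$. By Lemma \ref{estimates}(a), the proposition holds with $c=c_0h(0)$.
\end{proof}

\section{Technical estimates}\label{sectech}

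\subsection{Some properties of $\phi_\lambda$}

The function $\phi_\lambda$ is decreasing and takes its values in $(0,1]$. Its other properties come from those of the Gaussian function.

\begin{lemm}\label{phi}
For every $\lambda>0$, the function $\phi_\lambda$ is smooth on $(0,\infty)$, where it satisfies
\begin{equation}\label{ode}
x\phi_\lambda''(x)-\alpha\phi_\lambda'(x)=\lambda x\phi_\lambda(x).
\end{equation}
Moreover, for real $x\geq1$ and $1\leq k\leq4$,
\begin{equation}\label{bounds}
1-\phi_\lambda(x)\leq\eps x^2,\qquad|\phi_\lambda^{(k)}(x)|\leq C\eps x^{2-k},\qquad\lambda x^2\phi_\lambda(x)\leq4 .
\end{equation}
\end{lemm}

\begin{proof}
Write $\phi_\lambda(x)=\E[g(xH)]$ with $g(y)=e^{-y^2}$ and $H=\sqrt{\lambda/(4G)}$. For each $k\geq1$, the function $y^kg^{(k)}(y)$ is bounded, which justifies differentiating under the expectation for $x>0$.

Let $w(x,u)=u^{\nu-1}e^{-\lambda x^2/(4u)}$. Since $\nu-1=\frac{\alpha-1}{2}$,
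\[
\partial_x^2w-\frac\alpha x\,\partial_xw=\lambda\Big(\frac{\lambda x^2}{4u^2}+\frac{\nu-1}{u}\Big)w=\lambda\,\partial_uw .
\]
Multiplying by $e^{-u}/\Gamma(\nu)$ and integrating by parts in $u$ gives \eqref{ode}.

By concavity of $s\mapsto1-e^{-s}$, we have $1-g(xH)\leq x^2(1-g(H))$ for $x\geq1$. Taking expectations gives the first bound in \eqref{bounds}. Next, for $1\leq k\leq4$, the bounded function $y^kg^{(k)}(y)$ is $\O(y^2)$ near $0$, so $|y^kg^{(k)}(y)|\leq C(1-g(y))$ for all $y\geq0$. Hence
\[
|x^k\phi_\lambda^{(k)}(x)|\leq\E\big[|(xH)^kg^{(k)}(xH)|\big]\leq C(1-\phi_\lambda(x))\leq C\eps x^2 .
\]
Finally, $\lambda x^2\phi_\lambda(x)=\E[4G\,(xH)^2g(xH)]\leq4\E[G]=4\nu\leq4$.
\end{proof}

\subsection{Proof of Lemma \ref{estimates}}

\noindent\textbf{Assertion (a).} The substitution $u=\lambda t$ gives
\[
\eps=\frac{\lambda^\nu}{\Gamma(\nu)}\int_0^\infty\big(1-e^{-1/(4t)}\big)\,t^{\nu-1}e^{-\lambda t}\,dt .
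\]
The factor $1-e^{-1/(4t)}$ is at most $1$ and is equivalent to $1/(4t)$ at infinity. So the integral increases to a finite positive limit if $\nu<1$, and is equivalent to $\frac14\log(1/\lambda)$ if $\nu=1$. Note that $\lambda=o(\eps)$ in both cases.

\medskip
\noindent\textbf{Assertion (b).} For $x\geq1$ we have $1-\phi_\lambda(x)=\varepsilon_{\lambda x^2}$, so the first limit follows from (a). It is trivial for $x=0$. For the second limit, write
\[
r_\lambda(x)=\E_x[1-\phi_\lambda(Z_1)]-(1-\phi_\lambda(x))+(1-e^{-\lambda x})\,\E_x[\phi_\lambda(Z_1)].
\]
The last term lies between $0$ and $\lambda x=o(\eps)$. Dominated convergence applies to the first term, because $0\leq(1-\phi_\lambda(Z_1))/\eps\leq Z_1^2$ by \eqref{bounds}.

\medskip
\noindent\textbf{Assertion (c).} The finitely many states $x<M$ are covered by (b), so let $x\geq M\geq2$. With $\Delta=Z_1-x$, define $\theta$ by
\[
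\phi_\lambda(Z_1)=\phi_\lambda(x)+\phi_\lambda'(x)\Delta+\tfrac12\phi_\lambda''(x)\Delta^2+\tfrac16\phi_\lambda'''(x)\Delta^3+\theta .
\]
We claim that
\begin{equation}\label{rem}
|\theta|\leq C\eps\,\Delta^4/x^2 .
\end{equation}
If $Z_1\geq x/2$, this is Taylor's formula, since $|\phi_\lambda^{(4)}|\leq C\eps/x^2$ on $[x/2,\infty)$ by \eqref{bounds}. If $Z_1<x/2$, then $x/2<|\Delta|\leq x$. In this case \eqref{bounds} gives
\[
0\leq\phi_\lambda(Z_1)-\phi_\lambda(x)\leq1-\phi_\lambda(x)\leq\eps x^2
\quad\hbox{and}\quad
|\phi_\lambda^{(k)}(x)\Delta^k|\leq C\eps x^2\quad(1\leq k\leq3).
\]
So $|\theta|\leq C\eps x^2$, and \eqref{rem} follows from $x^2\leq16\Delta^4/x^2$.

We now take expectations. By Lemma \ref{moments} and \eqref{rem},
\[
\E_x[\phi_\lambda(Z_1)]=\phi_\lambda(x)-\alpha\phi_\lambda'(x)+x\phi_\lambda''(x)
+\O\big(|\phi_\lambda''(x)|+x|\phi_\lambda'''(x)|+\eps\big).
\]
By \eqref{ode} and \eqref{bounds}, the right-hand side is $(1+\lambda x)\phi_\lambda(x)+\O(\eps)$, uniformly in $x\geq M$. Thus
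\[
r_\lambda(x)=\big(1-(1+\lambda x)e^{-\lambda x}\big)\phi_\lambda(x)+\O(\eps).
\]
Since $0\leq1-(1+y)e^{-y}\leq y^2$ for $y\geq0$, the first term lies between $0$ and $\lambda^2x^2\phi_\lambda(x)\leq4\lambda=o(\eps)$. This proves (c). \qed

\section{Proof of Theorem \ref{main}}\label{secproof}

Set
\[
(a_n,b_n)\defeg
\begin{cases}
(n^\nu,\ n^{1/\nu})&\hbox{if $\alpha<1$,}\\
(n/\log n,\ n\log n)&\hbox{if $\alpha=1$.}
\end{cases}
\]
In both cases $n/b_n\to0$, and Proposition \ref{progeny} shows that $n(1-\E[e^{-\lambda S_\sigma/b_n}])\to c\lambda^\nu$ for every $\lambda>0$.

We begin with the hitting times. Let $\sigma_m$ be the time of the $m$-th return of $Z$ to $0$. The variable $S_{\sigma_m}$ is a sum of $m$ independent copies of $S_\sigma$, so for $t,\lambda>0$,
\begin{equation}\label{iid}
\E\big[\exp(-2\lambda S_{\sigma_{\lfloor tn\rfloor}}/b_n)\big]
=\E\big[e^{-2\lambda S_\sigma/b_n}\big]^{\lfloor tn\rfloor}
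\underset{n\to\infty}{\longrightarrow}e^{-tc(2\lambda)^\nu}.
\end{equation}
Let $0<t<1/\E[\sigma]<t'$. By the law of large numbers, $\sigma_{\lfloor tn\rfloor}\leq n\leq\sigma_{\lfloor t'n\rfloor}$ with probability tending to $1$. On this event, Proposition \ref{link}(a) gives
\[
2S_{\sigma_{\lfloor tn\rfloor}}\leq T_n-n\leq2S_{\sigma_{\lfloor t'n\rfloor}} .
\]
Applying \eqref{iid} and then letting $t$ and $t'$ tend to $1/\E[\sigma]$, we obtain
\[
\E[e^{-\lambda T_n/b_n}]\underset{n\to\infty}{\longrightarrow}e^{-\kappa\lambda^\nu},
\qquad\hbox{where }\kappa\defeg\frac{2^\nu c}{\E[\sigma]}\in(0,\infty).
\]
By the continuity theorem for Laplace transforms, $T_n/b_n$ converges in law to a variable $\mathcal S$. It is positive and stable of index $\nu$ if $\alpha<1$, and equal to the constant $\kappa$ if $\alpha=1$.

Now let $Y_n$ be any one of $\inf_{k\geq n}X_k$, $X_n$ and $\sup_{k\leq n}X_k$, and let $\ell,d\geq1$ be integers. If $Y_n\geq\ell$, then $T_\ell\leq n$. Conversely, if $T_{\ell+d}\leq n$ and the walk stays above $\ell$ after time $T_{\ell+d}$, then $Y_n\geq\ell$. By Proposition \ref{link}(b),
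\begin{equation}\label{sandwich}
\P\{T_{\ell+d}\leq n\}-\E[(\sigma-d)^+]\leq\P\{Y_n\geq\ell\}\leq\P\{T_\ell\leq n\}.
\end{equation}
Fix $x>0$ with $\P\{\mathcal S^{-\nu}=x\}=0$ and take $\ell=\lceil xa_n\rceil$. For fixed $d$, both $b_\ell/n$ and $b_{\ell+d}/n$ tend to $x^{1/\nu}$. So the two hitting time probabilities in \eqref{sandwich} tend to $\P\{\mathcal S\leq x^{-1/\nu}\}$. Since $\E[\sigma]<\infty$, we have $\E[(\sigma-d)^+]\to0$ as $d\to\infty$, and therefore
\[
\lim_{n\to\infty}\P\{Y_n/a_n\geq x\}=\P\{\mathcal S^{-\nu}\geq x\}.
\]
As $0<\mathcal S^{-\nu}<\infty$ a.s., this shows that $Y_n/a_n$ converges in law to $\mathcal S^{-\nu}$. If $\alpha<1$, the limit is a Mittag-Leffler variable of index $\nu$. If $\alpha=1$, it is the constant $1/\kappa>0$, so the convergence holds in probability. \qed

\end{document}
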